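\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\ZZ{\mathcal{Z}}
\def\Zptp{\mathbb{Z}_{p^2}\times \mathbb{Z}_{p}}
\def\Zpnp{\mathbb{Z}_{p^n}\times \mathbb{Z}_{p}}

\title[Two-colourings and the spectral set conjecture]{Two-colourings and the spectral set conjecture on $\mathbb{Z}_{p^2}\times \mathbb{Z}_{p}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Shi's theorem that spectral sets and tiles coincide in $\Zptp$ for every prime $p$. Both implications are read off from one elementary lemma on two-colourings of the group. A short induction extends the lemma to $\Zpnp$, and so reproves Zhang's generalization of the theorem as well.
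\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a non-empty subset of a finite abelian group $G$. One calls $A$ \emph{spectral} if $L^2(A)$ has an orthogonal basis made of characters of $G$, and \emph{a tile} if $G$ can be partitioned into translates of $A$. The spectral set conjecture, which Fuglede \cite{f} posed for $\mathbb{R}^d$, takes the following form on $G$:

\vspace{4pt}
{\em The spectral subsets of $G$ are exactly the tiles of $G$.}
\vspace{4pt}

\noindent This is false for some groups. Starting with Tao \cite{t}, finite counterexamples were used to disprove both implications in $\mathbb{R}^d$ for $d\ge 3$ (see \cite{km,fmm}), and a recent preprint of Zhang \cite{z2} does the same for $d=2$. On the positive side, for a prime $p$ the conjecture holds on $\Z_{p^n}$ \cite{l,ffs} and on $\Z_p\times\Z_p$ \cite{imp}; short proofs for the latter group are in \cite{kmsv}. Shi \cite{shi} settled $\Zptp$, and Zhang \cite{z1} extended this to $\Zpnp$. In $\Z_{p^2}\times\Z_{p^2}$, Zhou \cite{zhou} showed that tiles are spectral and that spectral sets whose size is a power of $p$ are tiles.

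The purpose of this paper is to give a simpler proof of Shi's theorem.

\begin{thm}[\cite{shi}]\label{main thm}
Let $p$ be a prime. A non-empty subset of $\Zptp$ is spectral if and only if it tiles $\Zptp$ by translation.
\end{thm}

The proof in \cite{shi} starts from an equi-distribution property of sets whose Fourier transform has a zero. It then treats each implication by cases, according to the size of the set and the position of the zeros, and it invokes the conjecture on $\Z_{p^2}$ and $\Z_p\times\Z_p$. The proof in \cite{z1} adds a divisibility property and also runs a separate case analysis for each implication. We need neither property, nor any known case of the conjecture, and we never have to determine the size of the set. All we use about a Fourier zero set is that it is invariant under multiplication by integers prime to $p$. Lemma \ref{lem:colouring} attaches two sets to \emph{any} such invariant set. One of them supplies the spectrum of a tile, and the other supplies the tiling complement of a spectral set.

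Several ingredients come from earlier work. The facts in Section \ref{sec:pre} are standard. The progressions $\{0,g,\dots,(p-1)g\}$ and sums of them serve as spectra in \cite{shi,z1,zhou}. The closest precedents for Sections \ref{sec:ts} and \ref{sec:st} are \cite[Section 4]{z1}, where cases are excluded by producing too many orthogonal characters on a tiling complement, and \cite[Section 5]{z1} and \cite[Section 3]{zhou}, where some tiling complements are found by avoiding the zeros attached to a spectrum. A different common framework for tiles and spectral sets, in $\Z_p^d$, is developed in \cite{kmms}. What we add is the colouring lemma and the reduction of the whole theorem to it; we have not found these in the literature.

Section \ref{sec:pre} recalls the standard facts, with proofs, and Section \ref{sec:col} proves the colouring lemma. The two halves of Theorem \ref{main thm} are deduced in Sections \ref{sec:ts} and \ref{sec:st}. Section \ref{sec:n}, which is not needed for Theorem \ref{main thm}, treats $\Zpnp$.

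\subsection*{Notation}
\begin{itemize}
\item $p$ is a prime, $\Z_N=\Z/N\Z$, and $\sharp A$ is the cardinality of $A$.
\item $\Delta A=\{a-a': a,a'\in A,\ a\neq a'\}$.
\item $A\oplus T=G$ means that each element of $G$ is $a+t$ for exactly one pair $(a,t)\in A\times T$.
\end{itemize}

\section{Preliminary}\label{sec:pre}

Let $G=\Z_{p^n}\times\Z_p$; the case $n=2$ is the one needed for Theorem \ref{main thm}. The characters of $G$ are
$$
\chi_g(x)=e^{2\pi i\left(g_1x_1/p^n+g_2x_2/p\right)},\qquad g=(g_1,g_2),\ x=(x_1,x_2)\in G.
$$
For a non-empty set $A\subset G$, put
$$
\ZZ_A=\Big\{g\in G:\ \sum_{a\in A}\chi_g(a)=0\Big\}\subset G\setminus\{0\}.
$$

\subsection{Spectral sets in $G$}
A \emph{spectrum} of $A$ is a set $B\subset G$ such that $(\chi_b)_{b\in B}$ is an orthogonal basis of $L^2(A)$.

\begin{lem}\label{lem:spectral}
Let $A,B,U\subset G$ be non-empty.
\begin{itemize}
\item[(1)] If $\Delta U\subset\ZZ_A$, then $\sharp U\le\sharp A$, and in case of equality $U$ is a spectrum of $A$.
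\item[(2)] If $B$ is a spectrum of $A$, then $\sharp B=\sharp A$ and $\Delta A\subset\ZZ_B$.
\item[(3)] If $r$ is an integer prime to $p$, then $g\in\ZZ_A$ if and only if $rg\in\ZZ_A$.
\end{itemize}
\end{lem}

\begin{proof}
(1) The characters $\chi_u$, $u\in U$, are non-zero and pairwise orthogonal in $L^2(A)$, a space of dimension $\sharp A$.

(2) The matrix $(\chi_b(a))_{b\in B,a\in A}$ is square, with orthogonal rows of equal length. Hence its columns are orthogonal too. Since $\chi_b(a)=\chi_a(b)$, this says that $\Delta A\subset \ZZ_B$.

(3) Let $\zeta=e^{2\pi i/\sharp G}$. The automorphism $\zeta\mapsto\zeta^r$ of the field $\mathbb{Q}(\zeta)$ sends $\sum_{a\in A}\chi_g(a)$ to $\sum_{a\in A}\chi_{rg}(a)$.
\end{proof}

\subsection{Tiles in $G$}
A \emph{tiling complement} of $A$ is a set $T$ with $A\oplus T=G$.

\begin{lem}\label{lem:tile}
Let $A,T,V\subset G$ be non-empty.
\begin{itemize}
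\item[(1)] If $A\oplus T=G$, then $\sharp A\cdot\sharp T=\sharp G$ and $\ZZ_A\cup\ZZ_T=G\setminus\{0\}$.
\item[(2)] If $\Delta A\cap\Delta V=\emptyset$ and $\sharp A\cdot\sharp V\ge\sharp G$, then $A\oplus V=G$.
\end{itemize}
\end{lem}

\begin{proof}
(1) The product $\big(\sum_{a\in A}\chi_g(a)\big)\big(\sum_{t\in T}\chi_g(t)\big)$ equals $\sum_{x\in G}\chi_g(x)$, which is $\sharp G$ for $g=0$ and zero otherwise.

(2) The first hypothesis makes the map $(a,v)\mapsto a+v$ injective, and the second then makes it onto $G$.
\end{proof}

\section{Two-colourings}\label{sec:col}

Colour each non-zero element of $G$ red or blue. We call the colouring \emph{admissible} if $g$ and $rg$ have the same colour whenever $p\nmid r$. A non-empty set $U\subset G$ is a \emph{red clique} if all elements of $\Delta U$ are red, and \emph{blue cliques} are defined likewise. A single point is a clique of both colours.

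\begin{lem}\label{lem:colouring}
Every admissible colouring of $G=\Zptp$ has a red clique $U$ and a blue clique $V$ with $\sharp U\cdot\sharp V=\sharp G$.
\end{lem}

\begin{proof}
If only one colour is used, take $G$ and $\{0\}$. Suppose that both are used. For $g\ne0$, the set
$$
L_g=\{0,g,\dots,(p-1)g\}
$$
is a clique of size $p$ in the colour of $g$, since its differences are $rg$ with $0<|r|<p$. So both colours have a clique of size $p$, and it is enough to find a clique of size $p^2$ in either colour.

By symmetry we may assume that $(p,0)$ is red. Let $K=p\Z_{p^2}\times\Z_p$, a subgroup of order $p^2$.

\vspace{4pt}
\textbf{Case 1:} \emph{all non-zero elements of $K$ are red.} Then $K$ is a red clique.

\vspace{4pt}
\textbf{Case 2:} \emph{some $g\notin K$ is red.} The subgroup generated by $g$ has order $p^2$, and each of its non-zero elements is $rg$ or $r(p,0)$ with $p\nmid r$. So it is a red clique.

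\vspace{4pt}
\textbf{Case 3:} \emph{some non-zero $d\in K$ is blue, and so is everything outside $K$.} Consider the points $(i,0)+jd$ with $0\le i,j<p$. Two of them with different $i$ differ by an element outside $K$. Two with the same $i$ and different $j$ differ by $rd$ with $0<|r|<p$. So these points form a blue clique of size $p^2$.
\end{proof}

\section{Tiles $\Rightarrow$ Spectral sets}\label{sec:ts}

Let $G=\Zptp$ and suppose that $A\oplus T=G$. Colour the elements of $\ZZ_A$ red and the other non-zero elements blue. This colouring is admissible by Lemma \ref{lem:spectral}\,(3). Let $U$ and $V$ be the cliques given by Lemma \ref{lem:colouring}. Then $\Delta U\subset\ZZ_A$, and $\Delta V\subset\ZZ_T$ by Lemma \ref{lem:tile}\,(1). Lemma \ref{lem:spectral}\,(1) gives
$$
\sharp U\le\sharp A\quad\text{and}\quad\sharp V\le\sharp T.
$$
As $\sharp U\cdot\sharp V=\sharp G=\sharp A\cdot\sharp T$, both inequalities are equalities. Hence $U$ is a spectrum of $A$. \qed

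\section{Spectral sets $\Rightarrow$ Tiles}\label{sec:st}

Let $A\subset G=\Zptp$ have a spectrum $B$. This time colour the elements of $\ZZ_B$ red and the other non-zero elements blue. The colouring is again admissible; let $U$ and $V$ be the cliques given by Lemma \ref{lem:colouring}. By Lemma \ref{lem:spectral}\,(1) and (2) we have $\sharp U\le\sharp B=\sharp A$, so
$$
\sharp A\cdot\sharp V\ge\sharp U\cdot\sharp V=\sharp G.
$$
The elements of $\Delta A$ are red by Lemma \ref{lem:spectral}\,(2), while those of $\Delta V$ are blue. Hence $A\oplus V=G$ by Lemma \ref{lem:tile}\,(2). Theorem \ref{main thm} is proved. \qed

\section{The groups $\Zpnp$}\label{sec:n}

Sections \ref{sec:ts} and \ref{sec:st} use the assumption $n=2$ only through Lemma \ref{lem:colouring}. We now remove it. Admissible colourings and cliques are defined in any finite abelian $p$-group as in Section \ref{sec:col}. For cyclic groups, the construction below gives the familiar digit sets, which are examples of the $p$-homogeneous sets of \cite{ffs}.

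\begin{lem}\label{lem:general}
The conclusion of Lemma \ref{lem:colouring} holds for $G=\Z_{p^n}\times E$, where $n\ge0$ and $E$ is either trivial or $\Z_p$.
\end{lem}

\begin{proof}
We use induction on $n$. If $n=0$, at most one colour is used, and we take $G$ and $\{0\}$. Let $n\ge1$. The induction hypothesis applies to both of the subgroups
$$
K=p\Z_{p^n}\times E\quad\text{and}\quad P=p\Z_{p^n}\times\{0\}.
$$
For $g\notin K$, the $p$ elements of $L_g$ lie in distinct cosets of $K$. So $\sharp(W+L_g)=p\cdot\sharp W$ for every $W\subset K$.

\vspace{4pt}
\textbf{Case 1:} \emph{all elements outside $K$ have the same colour, say blue.} Take a red clique $U\subset K$ and a blue clique $V\subset K$ with $\sharp U\cdot\sharp V=\sharp K$, and fix $g\notin K$. Each element of $\Delta(V+L_g)$ lies in $\Delta V$ or outside $K$, so $V+L_g$ is a blue clique. The cliques $U$ and $V+L_g$ have the required sizes.

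\vspace{4pt}
\textbf{Case 2:} \emph{there are a red $g\notin K$ and a blue $h\notin K$.} Then $E=\Z_p$, since otherwise $g$ and $h$ would both generate $G$ and so have the same colour. Thus $P$ has index $p^2$. Take a red clique $U\subset P$ and a blue clique $V\subset P$ with $\sharp U\cdot\sharp V=\sharp P$. Since $pg$ generates $P$, each element of $\Delta(U+L_g)$ lies in $\Delta U$ or equals $(r+kp)g$ for some integers $r,k$ with $0<|r|<p$. So $U+L_g$ is a red clique. Likewise $V+L_h$ is a blue clique. The product of their sizes is $p^2\cdot\sharp P=\sharp G$.
\end{proof}

\begin{thm}[\cite{z1}]
For every prime $p$ and every $n\ge1$, a non-empty subset of $\Zpnp$ is spectral if and only if it is a tile.
\end{thm}

\begin{proof}
Apply Sections \ref{sec:ts} and \ref{sec:st} to $G=\Zpnp$, with Lemma \ref{lem:general} in place of Lemma \ref{lem:colouring}.
\end{proof}

\begin{thebibliography}{99}

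\bibitem{ffs} A. H. Fan, S. L. Fan and R. Shi, \emph{Compact open spectral sets in $\mathbb{Q}_p$}, J. Funct. Anal. 271 (2016), 3628--3661.

\bibitem{fmm} B. Farkas, M. Matolcsi and P. M\'ora, \emph{On Fuglede's conjecture and the existence of universal spectra}, J. Fourier Anal. Appl. 12 (2006), 483--494.

\bibitem{f} B. Fuglede, \emph{Commuting self-adjoint partial differential operators and a group theoretic problem}, J. Funct. Anal. 16 (1974), 101--121.

\bibitem{imp} A. Iosevich, A. Mayeli and J. Pakianathan, \emph{The Fuglede conjecture holds in $\Z_p\times\Z_p$}, Anal. PDE 10 (2017), 757--764.

\bibitem{kmsv} G. Kiss, R. D. Malikiosis, G. Somlai and M. Vizer, \emph{On the discrete Fuglede and Pompeiu problems}, arXiv:1807.02844.

\bibitem{kmms} G. Kiss, D. Matolcsi, M. Matolcsi and G. Somlai, \emph{Tiling and weak tiling in $(\Z_p)^d$}, arXiv:2212.05513.

\bibitem{km} M. N. Kolountzakis and M. Matolcsi, \emph{Complex Hadamard matrices and the spectral set conjecture}, Collect. Math., Vol. Extra (2006), 281--291.

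\bibitem{l} I. \L aba, \emph{The spectral set conjecture and multiplicative properties of roots of polynomials}, J. London Math. Soc. 65 (2002), 661--671.

\bibitem{shi} R. Shi, \emph{Equi-distributed property and spectral set conjecture on $\Zptp$}, arXiv:1906.11717.

\bibitem{t} T. Tao, \emph{Fuglede's conjecture is false in 5 and higher dimensions}, Math. Res. Lett. 11 (2004), 251--258.

\bibitem{z1} T. Zhang, \emph{Fuglede's conjecture holds in $\Z_p\times\Z_{p^n}$}, arXiv:2109.08400.

\bibitem{z2} T. Zhang, \emph{Both directions of Fuglede's conjecture fail in dimension two}, arXiv:2607.15632.

\bibitem{zhou} W. Zhou, \emph{On tiling and spectral sets in $\Z_{p^2}\times\Z_{p^2}$}, arXiv:2412.18132.

\end{thebibliography}

\end{document}
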